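\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\Z}{\mathcal Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Null-Variety Rigidity for Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kobayashi asked in 1986 whether the complex zero set of the
Fourier--Laplace transform of a convex body determines the body up to
translation. We prove that it does for every planar convex body. In every
dimension, we prove that polytopes, centrally symmetric bodies, and bodies
with $C^{1,1}$ boundary are determined among all convex bodies. This
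settles the smooth case in dimensions $d\ge3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The zeros of the Fourier transform of an indicator function appear in the
Pompeiu problem, in phase retrieval, and in the covariogram problem
\cite{Bi,KS,LLSY,MR}. We ask whether these zeros alone identify a convex
body.

The \emph{Fourier--Laplace transform} and the \emph{null variety} of a
convex body $K\subset\R^d$ are
\[
F_K(\zeta)=\int_K e^{x\cdot\zeta}\,dx,
\qquad
\Z(K)=\{\zeta\in\C^d:F_K(\zeta)=0\}.
\]
Translating $K$ does not change $\Z(K)$. In 1986 Kobayashi asked whether
$\Z(K)$ determines $K$, among all convex bodies, up to translation; see
\cite[Problem~2]{Bi}.

The null variety is a set and records no multiplicities. If these were
known, Hadamard's theorem would answer the question at once. Without them
information can be lost. The sets $[0,1]\cup[3,4]$ and $[0,2]\cup[3,5]$
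have transforms
\[
\frac{(e^z-1)(e^{3z}+1)}{z}
\qquad\text{and}\qquad
\frac{(e^{2z}-1)(e^{3z}+1)}{z},
\]
whose zero sets coincide. Products with a cube give such examples in every
dimension, so convexity has to be used.

For bodies of class $C^\infty_+$, that is, with smooth boundary and
positive curvature, Kobayashi \cite{Ko} found the asymptotics of $\Z(K)$.
They yield the width function and the ratio of the Gauss curvatures at
antipodal points, and he deduced uniqueness within this class for $d=2$.
Bianchi \cite{Bi} extended the asymptotics to finite smoothness and
recorded that for $d\ge3$ the problem is open even in the class
$C^\infty_+$. We know of no later progress on it.

Let $f_K$ denote the density of the absolutely continuous part of the
surface area measure $S_K$. In the following theorem no condition beyond
convexity is placed on the second body.

\begin{theorem}\label{main}
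Let $K,L\subset\R^d$, $d\ge2$, be convex bodies with $\Z(K)=\Z(L)$. Then
$L$ is a translate of $K$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $K$ is a polytope;
\item $d=2$;
\item $f_K(\nu)f_K(-\nu)>0$ on a subset of $\Sph$ of positive measure;
\item $K$ is centrally symmetric.
\end{enumerate}
\end{theorem}

Case (ii) is the whole planar problem. A body with $C^{1,1}$ boundary has a
ball as a Minkowski summand, so $f_K$ is bounded below by a positive
constant. Case (iii) therefore contains the smooth problem.

\begin{corollary}\label{smooth}
In every dimension, a convex body with $C^{1,1}$ boundary is determined by
its null variety, among all convex bodies, up to translation.
\end{corollary}

Our starting point is an idea of Dann, Herscovici, and Myroshnychenko
\cite[Lemma~1]{DHM}, which builds on a vertex-crossing argument of Yaskin
\cite{Ya}. Each vertex of a polytope contributes its own term to the cap
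volume, and the coefficient of this term cannot vanish identically because
it is positive on the normal cone. In \cite{DHM} this makes the vertices
visible in flotation data. Here it controls multiplicities. The same
coefficients occur in $F_K$, and wherever exactly two terms dominate, the
zeros are simple. For a polytope, the two terms come from the endpoints of
an edge. In cases (ii) and (iii) they come from two opposite caps, as in
Kobayashi's expansion. Stationary phase is not available for these bodies,
and we replace it by convergence in measure.

Case (iv) rests on an orthogonality relation, proved in
Section~\ref{sec:sym}. It also gives a test for symmetry.

\begin{corollary}\label{symtest}
A convex body $K$ is centrally symmetric if and only if $\Z(K)=-\Z(K)$.
\end{corollary}

We do not settle Kobayashi's question for all convex bodies in dimension
$d\ge3$. By Theorem~\ref{main}, both bodies of a counterexample would have
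to fail each of (i), (iii), and (iv).

\section{Preliminaries}

A convex body is a compact convex set with nonempty interior. We write
$h_K$ for its support function, $w_K(\nu)=h_K(\nu)+h_K(-\nu)$ for its
width, $K(\nu)$ for its face with outer normal $\nu$, and $|\cdot|_k$ for
$k$-dimensional volume; see \cite{Sc}. The scalar product is extended
bilinearly to $\C^d$. For $\nu\in\Sph$ put
\[
\sigma_{K,\nu}(t)=\bigl|K\cap\{x:x\cdot\nu=h_K(\nu)-t\}\bigr|_{d-1}.
\]
Then
\begin{equation}\label{eq:line}
F_K(z\nu)=e^{zh_K(\nu)}\int_0^\infty\sigma_{K,\nu}(t)e^{-zt}\,dt,
\qquad
|F_K(\zeta)|\le|K|_d\,e^{h_K(\re\zeta)}.
\end{equation}
Let $N_K(R,\nu)=\sum\log(R/|z|)$, where the sum runs over the
\emph{distinct} zeros of $z\mapsto F_K(z\nu)$ with $|z|<R$. This quantity
depends only on $\Z(K)$. Jensen's formula and \eqref{eq:line} give
\begin{equation}\label{eq:jensen}
N_K(R,\nu)\le\frac1{2\pi}\int_0^{2\pi}
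\log\frac{|F_K(Re^{i\theta}\nu)|}{|K|_d}\,d\theta
\le\frac{w_K(\nu)}{\pi}R.
\end{equation}

We use the following facts on plurisubharmonic functions
\cite[Theorem~4.1.9]{Ho}, \cite{Kl}. A sequence $u_j$ that is locally
uniformly bounded above, and bounded below at one point, has a subsequence
converging in $L^1_{\rm loc}$ to a plurisubharmonic function $u$. For a
convergent sequence, $\limsup u_j\le u$ everywhere, with equality outside a
pluripolar set. A pluripolar set meets $\R^d$ in a null set. Two
plurisubharmonic functions that agree almost everywhere agree everywhere.

\begin{lemma}\label{lem:limit}
Every sequence $s\to\infty$ has a subsequence along which
$s^{-1}\log|F_K(s\zeta)|$ converges in $L^1_{\rm loc}(\C^d)$ to a
plurisubharmonic function $u_K$. It satisfies
\[
u_K(\zeta)\le h_K(\re\zeta),\qquad
u_K=h_K\ \text{on }\R^d,\qquad u_K=0\ \text{on }i\R^d,
\]
and the mean of $|u_K|$ over $\{|\zeta|<r\}$ is at most $Cr$.
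\end{lemma}

\begin{proof}
For real $\eta$ we have $s^{-1}\log F_K(s\eta)\to h_K(\eta)$. Together with
\eqref{eq:line}, this gives the limit, its upper bound, and its values on
$\R^d$. On $\re z>0$, the subharmonic function
$u_K(z\eta)-h_K(\eta)\re z$ is nonpositive and vanishes at $z=1$, so it
vanishes identically. Upper semicontinuity gives $u_K(i\eta)=0$. The last
claim follows from the upper bound and the sub-mean value inequality at the
origin.
\end{proof}

When two bodies are compared, $u_K$ and $u_L$ are taken along the same
sequence.

\section{Uniqueness for polytopes}

Let $P\subset\R^d$ be a full-dimensional polytope and $v$ a vertex.
Triangulate $P$ into simplices
$T_k=\operatorname{conv}(v,v_{k,1},\dots,v_{k,d})$ whose vertices are
vertices of $P$, and put
\begin{equation}\label{eq:Av}
A_v(\zeta)=\sum_k\frac{d!\,|T_k|_d}{\prod_{j=1}^d(v-v_{k,j})\cdot\zeta}.
\end{equation}
Up to the factor $d!$, this is the cap-volume coefficient of \cite{DHM}. It
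is also the Laplace transform of the cone generated by $P-v$, so Brion's
formula \cite[Chapter~8]{Ba} reads
\begin{equation}\label{eq:brion}
F_P(\zeta)=\sum_{v}A_v(\zeta)e^{v\cdot\zeta}.
\end{equation}
The first assertion below, and its proof, are taken from \cite{DHM}.

\begin{lemma}\label{lem:vertex}
No $A_v$ vanishes identically. Let $\nu$ be the outer unit normal of a
facet. As $t\to\infty$, the function $tA_v(\zeta+t\nu)$ converges to a
homogeneous rational function $B_{v,\nu}(\zeta)$, locally uniformly off the
hyperplanes $(v-v')\cdot\zeta=0$, where $v'\ne v$ is a vertex. If
$v\in P(\nu)$, then $B_{v,\nu}\not\equiv0$.
\end{lemma}

\begin{proof}
Every term of \eqref{eq:Av} is positive in the interior of the normal cone
at $v$. Each denominator has at least one factor with
$(v-v_{k,j})\cdot\nu\ne0$, and the terms with exactly one such factor
survive in the limit. If $v\in P(\nu)$, these terms correspond to the
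simplices with a facet in $P(\nu)$. Such simplices exist, and their
contributions are again positive in the interior of the normal cone.
\end{proof}

Fix a nonzero homogeneous polynomial $Q$ divisible by all the forms
$(v-v')\cdot\zeta$, by the numerators of all $A_v$, and by the numerators
of all nonzero $B_{v,\nu}$. Put
\[
\Sigma=\{Q=0\}\cup\{\zeta:\dim P(\re\zeta)\ge2\},
\]
with the convention $P(0)=P$. This set is closed.

\begin{lemma}\label{lem:edge}
Let $d\ge2$ and let $L$ be a convex body with $\Z(L)=\Z(P)$. Suppose that
$L(\nu)$ is a translate of $P(\nu)$ for every facet normal $\nu$ of $P$.
Then each $\zeta_0\notin\Sigma$ has a neighborhood $U$ such that $F_L/F_P$
is holomorphic and zero-free on $sU$ for all large $s$.
\end{lemma}

\begin{proof}
If $P(\re\zeta_0)$ is a vertex, its term dominates \eqref{eq:brion} on $sU$
for a small ball $U$. Then $F_P$, and hence $F_L$, has no zeros there.

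Let $P(\re\zeta_0)$ be an edge $[v,v']$, and put $e=v'-v$. Choose a facet
containing this edge, with outer unit normal $\nu$. We shall move each zero
to infinity in the direction $\nu$, where its multiplicity can be read from
the facet.

Choose a simple path $\Gamma$ in $\{\re t\ge0\}$ from $0$ to $+\infty$,
eventually real,  on which $Q(\zeta_0+t\nu)\ne0$. We include the endpoint
$+\infty$ in $\Gamma$. Let $U'$ be a small ball about $\zeta_0$. By
Lemma~\ref{lem:vertex}, all ratios $(A_{v''}/A_v)(\zeta+t\nu)$ are bounded
and continuous on $U'\times\Gamma$, and the ratio with $v''=v'$ is bounded
away from zero. For some $\delta>0$ we also have
$\re\,(v''-v)\cdot(\zeta+t\nu)\le-\delta$ whenever $v''\notin\{v,v'\}$.
Since $e\cdot\nu=0$, it follows that
\begin{equation}\label{eq:binomial}
\frac{s^dF_P(s(\zeta+t\nu))}{A_v(\zeta+t\nu)\,e^{sv\cdot(\zeta+t\nu)}}
=\bigl(1+r_s(\zeta,t)\bigr)
\bigl(1-\exp(s\,e\cdot\zeta+b_s(\zeta,t))\bigr).
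\end{equation}
Here $r_s=O(\exp(-\delta s))$ collects the other vertices, and $b_s$ is a
continuous logarithm of $-(A_{v'}/A_v)(\zeta+t\nu)/(1+r_s)$ on
$U'\times\Gamma$. It is holomorphic in $\zeta$ and can be chosen bounded
uniformly in large $s$.

Let $U$ be the concentric ball of half the radius, and suppose
$F_P(s\zeta_1)=0$ with $\zeta_1\in U$. By Rouch\'e's theorem, for large $s$
and each $t\in\Gamma$, the equation
\[
s|e|^2z+b_s(\zeta_1+ze,t)-b_s(\zeta_1,0)=0
\]
has exactly one solution $z(t)$ in a fixed small disc about $0$. This
solution is simple and continuous in $t$, and $z(0)=0$. Hence the points
$s(\zeta_1+z(t)e+t\nu)$ form a path of zeros of $F_P$ at which
$\partial_eF_P\ne0$. The hypersurface $\Z(P)=\Z(L)$ is smooth along this
path, so $F_L$ vanishes on it to a constant order $m\ge1$.

For any convex body $K$,
\begin{equation}\label{eq:facet}
\tau\exp(-\tau h_K(\nu))\,F_K(\zeta+\tau\nu)\longrightarrow
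\int_{K(\nu)}\exp(x\cdot\zeta)\,d\mathcal H^{d-1}(x)
\qquad(\tau\to+\infty),
\end{equation}
locally uniformly in $\zeta$. By hypothesis, the limits for $P$ and $L$
differ by an exponential factor. Restrict them to the line
$z\mapsto s(\zeta_1+ze)$. By \eqref{eq:binomial} at $t=+\infty$, both have
a simple zero at $z(+\infty)$. Hurwitz's theorem gives $m=1$. Thus $F_P$
and $F_L$ have the same divisor on $sU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Write $K=P$. We use induction on $d$. For $d=1$, the spacing of the zeros
gives the length of the segment.

Let $d\ge2$ and let $\nu$ be a facet normal of $P$. Along a sequence
$\tau\to\infty$, the functions $F_L(\zeta+\tau\nu)/F_L(\tau\nu)$ converge
to the Laplace transform of a probability measure on $L(\nu)$. The
corresponding limit for $P$ is the transform of the uniform probability
measure on $P(\nu)$. By Hurwitz's theorem the two limits have the same zero
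set.

Suppose $\dim L(\nu)<d-1$. Then some real nonzero $e\perp\nu$ is orthogonal
to $L(\nu)-L(\nu)$, and the first limit has no zeros on $\C e$. The second
has zeros there, since otherwise Hadamard's theorem would make it a single
exponential on this line. So $L(\nu)$ is a facet. By \eqref{eq:facet}, the
translates of the two facets in $\nu^\perp$ have the same null variety. By
induction they are translates of each other, and Lemma~\ref{lem:edge}
applies.

Consequently, the closed current $T=dd^c(u_L-u_P)$, of order zero and
bidimension $(d-1,d-1)$, is supported in $\Sigma$. We use the two support
theorems for such currents \cite[Chapter~III, \S2.C]{De}. The current
vanishes if its support lies in a real submanifold whose complex tangent
spaces have dimension less than $d-1$. If its support lies in a complex
hypersurface, it is a linear combination of the currents of integration
over the irreducible components.

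For a face $\Phi$ of $P$, the set $\{\zeta:P(\re\zeta)=\Phi\}$ is a real
submanifold whose complex tangent spaces have dimension $d-\dim\Phi$.
Applying the first theorem successively for $\dim\Phi=2,\dots,d$ shows that
$T$ is supported in $\{Q=0\}$. The second gives
\[
u_L-u_P=\sum_j\lambda_j\log|Q_j|+H\qquad\text{on }\{Q\ne0\},
\]
where the $Q_j$ are the irreducible factors of $Q$ and $H$ is pluriharmonic
on $\C^d$. The growth bound in Lemma~\ref{lem:limit} makes $H$ affine.
Evaluate this identity at $s\eta$, with $\eta$ real and $Q(\eta)\ne0$,
divide by $s$, and let $s\to\infty$. We find that $h_L-h_P$ is linear.
\end{proof}

\section{Uniqueness from opposite caps}

We now study the zeros on the lines $\C\nu$, with $\nu$ real. In the
situations below, most of these zeros lie close to arithmetic progressions
with step $2\pi i/w_K(\nu)$.

\subsection{\texorpdfstring{Proof of Theorem~\ref{main} for $d=2$}{The planar case}}

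Fix $\nu$, and write $w=w_K(\nu)$, $\sigma=\sigma_{K,\nu}$, and
$\widehat\sigma(z)=\int_0^w\sigma(t)e^{-zt}\,dt$. The function $\sigma$ is
concave on $[0,w]$. Let $t_0$ be a point where it is maximal. Then
$\sigma'(t)=\kappa_+((t,t_0])$ almost everywhere on $(0,t_0)$, for a
positive measure $\kappa_+$ on $(0,t_0]$ with $\int t\,d\kappa_+<\infty$.
The function $\sigma(w-\cdot)$ gives a measure $\kappa_-$ on $(0,w-t_0]$ in
the same way. Put
\[
\varphi_+(z)=\sigma(0)z+\int(1-e^{-zt})\,d\kappa_+(t),
\qquad
\varphi_-(z)=\sigma(w)z+\int(1-e^{-zt})\,d\kappa_-(t).
\]
Integration by parts gives
\begin{equation}\label{eq:twocaps}
z^2\widehat\sigma(z)=\varphi_+(z)+e^{-wz}\varphi_-(-z).
\end{equation}
The entire functions $\varphi_\pm$ take the place of the vertex
coefficients. They have positive real part for $\re z>0$, and they are
increasing and concave on $[0,\infty)$. Also
$\varphi_+(R)\sim R^2\widehat\sigma(R)$ as $R\to\infty$, and likewise for
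$\varphi_-$ and $\sigma_{K,-\nu}$.

Call $\nu$ \emph{admissible} for $K$ if
$\varphi_+(R)+\varphi_-(R)\to\infty$, and define
\[
H(R)=\frac1w\log\frac{\varphi_-(R)}{\varphi_+(R)}=O(\log R).
\]
Probabilities and means below refer to the law $ds/(\pi(1+s^2))$ on $\R$.

\begin{lemma}\label{lem:planar}
Let $\nu$ be admissible. There are complex-valued functions $b_R(s)$ and
$c_R(s)$ such that, as $R\to\infty$:
\begin{enumerate}[label=(\roman*)]
\item $\re b_R$ is bounded in $L^2$ and its mean tends to $0$;
\item for each $\rho>0$,
\[
\sup_{|z|\le\rho}\bigl|c_R\,\widehat\sigma(H(R)+iRs+z)
-\bigl(1-e^{-w(z-b_R)}\bigr)\bigr|\longrightarrow0
\quad\text{in probability}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $\sigma$ by $\sigma(w-\cdot)$ changes the sign of $H$ and
preserves the form of the statement. So we may consider only those $R$ with
$H=H(R)\ge0$. For these, $\varphi_-(R)\to\infty$.

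For $x\ge0$ and $\varphi=\varphi_\pm$, the function
$\log(\varphi(x+Rz)/\varphi(x+R))$ is holomorphic on $\re z>0$, vanishes at
$z=1$, and has imaginary part bounded by $\pi/2$. Our probability law is
harmonic measure at $z=1$. Hence
\begin{equation}\label{eq:hardy}
\log\frac{|\varphi(x+iRs)|}{\varphi(x+R)}
\quad\text{has mean $0$ and $L^2$ norm at most $\pi/2$.}
\end{equation}
Put $p=\varphi_+(H+iRs)$ and $q=\varphi_-(-iRs)$, and define $b_R$ by
\[
e^{wb_R}=-e^{-w(H+iRs)}q/p,\qquad-\pi<w\im b_R\le\pi.
\]
Then $w\re b_R=\log(|q|/\varphi_-(R))-\log(|p|/\varphi_+(R))$. Concavity
gives $\varphi_+(H+R)\sim\varphi_+(R)$, so (i) follows from
\eqref{eq:hardy}.

Take $c_R=(H+iRs)^2/p$. By \eqref{eq:twocaps}, assertion (ii) follows once
we show that
\begin{equation}\label{eq:slow}
\frac{\varphi_+(H+iRs+z)}{p}\to1,
\qquad
\frac{\varphi_-(-H-iRs-z)}{q}\to1
\end{equation}
in probability, uniformly for $|z|\le\rho$. Passing to subsequences, we may
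assume that $H$ is bounded or that $H\to\infty$.

If $H$ is bounded, then $|p|,|q|\to\infty$ in probability by
\eqref{eq:hardy}. The derivatives $\varphi_\pm'$ are bounded on vertical
strips, and \eqref{eq:slow} follows.

If $H\to\infty$, the first limit follows from the Schwarz--Pick estimate
$|\varphi_+'(z)/\varphi_+(z)|\le1/\re z$. For the second, note that
\[
|\varphi_-(-H-iRs-z)-q|\le\Delta:=
\sigma(w)(H+\rho)+\int\bigl(e^{(H+\rho)t}-1\bigr)\,d\kappa_-(t).
\]
The integrand is at most $(t/w)e^{(H+\rho)w}$, so dominated convergence
gives $e^{-wH}\Delta\to e^{\rho w}\kappa_-(\{w\})$. This limit is zero
unless $t_0=0$, and in that case $\varphi_+(R)=\sigma(0)R\to\infty$. Since
$\varphi_-(R)=e^{wH}\varphi_+(R)$, we have $\Delta=o(\varphi_-(R))$ in both
cases. Now \eqref{eq:hardy} gives $\Delta/|q|\to0$ in probability.
\end{proof}

The next lemma recovers nonsmooth versions of Kobayashi's two invariants.

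\begin{lemma}\label{lem:invariants}
Let $K,L\subset\R^2$ be convex bodies with $\Z(K)=\Z(L)$. Then $w_K=w_L$.
If $\nu$ is admissible for both bodies, then $H_K(R)-H_L(R)\to0$.
\end{lemma}

\begin{proof}
Let $\nu$ be admissible for $K$. Apply Lemma~\ref{lem:planar} and
Rouch\'e's theorem, and average over $s$. Given $\varepsilon>0$, we find
$\rho$ such that, for large $R$ and all $t\in(0,1]$, the rectangle
$|\re z-H_K(R)|\le\rho$, $|\im z|\le tR$ contains at least
$(w_K(\nu)t/\pi-\varepsilon)R$ distinct zeros of $F_K(z\nu)$. Since
$H_K(R)=o(R)$, it follows that
\[
\liminf_{R\to\infty}N_K(R,\nu)/R\ge w_K(\nu)/\pi.
\]
As $N_K=N_L$, inequality \eqref{eq:jensen} for $L$ gives
$w_K(\nu)\le w_L(\nu)$.

If $\nu$ is not admissible, both functions $\sigma_{K,\pm\nu}(t)/t$ are
bounded. Then $\nu$ and $-\nu$ are interior to normal cones of $K$, and so
$\nu$ is interior to a normal cone of $K-K$. Hence the normals at regular
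boundary points of $K-K$ are admissible. The corresponding supporting
half-planes have intersection $K-K$. More precisely, the admissible
directions include the normals of all edges and all directions that are not
interior to a normal cone of $K-K$.

We claim that $w_K\le w_L$ in the remaining directions too. Each of them
lies in an open arc on which $w_K$ is linear, so this does not follow from
convexity alone, and we argue as follows. For $\nu$ in such an arc,
$\kappa_\pm$ are finite measures and $\sigma(0)=\sigma(w)=0$. By
\eqref{eq:twocaps}, all zeros of $F_K(z\nu)$ then lie in a vertical strip.
Let
\[
\lambda=\max_{\Sph}\frac{w_L}{w_K}.
\]
The inequalities $w_L\le\lambda'w_K$ at the normals of regular boundary
points of $K-K$ imply $L-L\subset\lambda'(K-K)$. So $\lambda$ is the
supremum of $w_L/w_K$ over directions admissible for $K$. It therefore
suffices, by the symmetry between $K$ and $L$, to prove
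\begin{equation}\label{eq:widths}
w_L(\nu)\le w_K(\nu)\qquad\text{for every $\nu$ admissible for $K$.}
\end{equation}
Indeed, \eqref{eq:widths} gives $L-L\subset K-K$, and interchanging the
bodies gives equality.

We first show that such a $\nu$ is admissible for $L$. Suppose not, and let
$\tau\perp\nu$ be a unit vector. Then $L(\pm\nu)$ are corners, with
$\pm\nu$ interior to their normal cones, and the same holds for all
directions near $\nu$. By Lemma~\ref{lem:corner} below, $\pm\nu$ are then
interior to normal cones of $K$. This contradicts admissibility.

So Lemma~\ref{lem:planar} applies to both bodies. If
$|H_K(R)-H_L(R)|\to\infty$ along a sequence, the rectangles for $K$ and $L$
are eventually disjoint. Along this sequence we would have
$N_L(R,\nu)\ge(w_K(\nu)+w_L(\nu)-o(1))R/\pi$, contrary to
\eqref{eq:jensen}. Thus $H_K-H_L$ is bounded. The two progressions given by
Lemma~\ref{lem:planar}(ii) then approximate the same zeros. Their steps
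must agree, which proves \eqref{eq:widths}, and
\[
H_K+\re b_R^K-H_L-\re b_R^L\longrightarrow0\quad\text{in probability}.
\]
By Lemma~\ref{lem:planar}(i) we may take means, and we obtain
$H_K-H_L\to0$.
\end{proof}

It remains to prove that corners are detected by the null variety.

\begin{lemma}\label{lem:corner}
Let $K,L\subset\R^2$ be convex bodies with $\Z(K)=\Z(L)$. If $\nu$ and
$-\nu$ are interior to normal cones of $L$, then they are interior to
normal cones of $K$.
\end{lemma}

\begin{proof}
Take $\nu=e_2$, and translate $L$ so that its top corner is the origin.
Write $L=\{(x,-t):0\le t\le w,\ \alpha(t)\le x\le\beta(t)\}$. Both graphs
are Lipschitz, their derivatives have bounded variation, and they meet at
$t=0$ and $t=w$. With $\zeta=(y,z)$,
\[
F_L(y,z)=\int_0^w\frac{e^{y\beta(t)}-e^{y\alpha(t)}}{y}\,e^{-zt}\,dt.
\]
Let $\ell\ge1$ bound $|\alpha'|$ and $|\beta'|$, and suppose
$2\ell|y|\le|z|$. For $\gamma\in\{\alpha,\beta\}$, write
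\[
e^{y\gamma-zt}=-\Bigl(\frac1z+\frac{y\gamma'}{z(z-y\gamma')}\Bigr)
\frac{d}{dt}e^{y\gamma-zt}
\]
and integrate by parts. The terms with $1/z$ cancel between $\alpha$ and
$\beta$. We obtain
\[
F_L(y,z)=\frac{\beta'(0)-\alpha'(0)}{(z-y\alpha'(0))(z-y\beta'(0))}
+O\Bigl(|z|^{-2}\int_{(0,w]}e^{-t(\re z-\ell|\re y|)}\,d\mu(t)\Bigr),
\]
where $\mu=|d\alpha'|+|d\beta'|+\delta_w$ is a finite measure. The first
term is the vertex coefficient of the corner, and it is nonzero. The bottom
corner is treated in the same way. Hence, for some $C_0$,
\begin{equation}\label{eq:strip}
F_L(y,z)\ne0\quad\text{if}\quad
2\ell|y|\le|z|\ \text{ and }\ |\re z|\ge\ell|\re y|+C_0.
\end{equation}
The same is then true of $F_K$.

Consider the open cones
$\Omega_\pm=\{2\ell|y|<|z|,\ \pm\re z>\ell|\re y|\}$. By
\eqref{eq:strip}, every limit $u_K$ of Lemma~\ref{lem:limit} is
pluriharmonic on $\Omega_\pm$. In particular $h_K$ is real analytic near
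$\pm\nu$, and we must show that it is linear there. Suppose it is not, say
near $\nu$. Then $K$ has an analytic boundary arc with finite positive
curvature. After moving $\nu$ slightly and choosing the coordinates again,
we may assume that $\nu$ is a normal of this arc, so that
$\varphi_+(R)\asymp\sqrt R$ for $K$. By \eqref{eq:strip}, the zeros on
$\C\nu$ lie in a vertical strip. Lemma~\ref{lem:planar} then shows that
$H_K$ is bounded, so $\varphi_-(R)\asymp\sqrt R$ too. Thus $h_K$ is
nonlinear near $-\nu$ as well. By analyticity, $f_K(\eta)f_K(-\eta)>0$ for
almost every unit vector $\eta$ near $\nu$.

Now Theorem~\ref{main}(iii), whose proof in Section~\ref{sec:curv} is
independent of this subsection, shows that $L$ is a translate of $K$. This
is impossible, since $h_L$ is linear near $\nu$ and $h_K$ is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By Lemma~\ref{lem:invariants}, the function $g=h_K-h_L$ is odd. Suppose it
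is not linear. An odd homogeneous function that is concave on every line
missing the origin is linear, so $g$ fails to be concave on a segment of
such a line. The same holds for $h_K-ch_L-\delta|\cdot|$ when $c>1$ is
close to $1$ and $\delta>0$ is small. After subtraction of a linear
function, this function has a local minimum inside the segment, with value
zero. By homogeneity, there are a unit vector $\nu$ and a vector $y$ with
\[
h_K\ge h_{cL+\delta B+y}\quad\text{near $\nu$, with equality at $\nu$},
\]
where $B$ is the unit disc. Since $h_{-L}-h_{-K}=g$, taking
$y'\in y+(c-1)L(\nu)$ also gives
\[
h_{-L}\ge h_{-K+\delta B+y'}\quad\text{near $\nu$, with equality at $\nu$}.
\]

We use the following observation. Suppose $C'$ has a disc as a summand, and
$h_C\ge h_{C'}$ near $\nu$ with equality at $\nu$. Then a cap of $C'$ in
the direction $\nu$ lies in $C$. Indeed, for $x\in C'(\nu)$, the convex
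function $h_C(\eta)-x\cdot\eta$ vanishes at $\nu$ and is positive at all
other unit vectors near $\nu$. It is therefore positive at all unit vectors
$\eta\ne\nu$. By compactness, points $x\in C'$ close to $C'(\nu)$ satisfy
$x\cdot\eta\le h_C(\eta)$ for unit vectors $\eta$ outside the given
neighborhood of $\nu$. Inside that neighborhood the inequality holds by
assumption.

For small $t$ and some $c'>0$, we obtain
\[
\sigma_{K,\nu}(t)\ge\max\{c\,\sigma_{L,\nu}(t/c),\,c'\sqrt t\},
\qquad
\sigma_{L,-\nu}(t)\ge\max\{\sigma_{K,-\nu}(t),\,c'\sqrt t\}.
\]
Thus $\nu$ is admissible for both bodies,
$\varphi_+^K(R)\ge c''\sqrt R$ for large $R$, and
\[
\varphi_+^K(R)\ge(1-o(1))\,\varphi_+^L(cR),
\qquad
\varphi_-^L(R)\ge(1-o(1))\,\varphi_-^K(R).
\]
On the other hand, Lemma~\ref{lem:invariants} says that
\[
\frac{\varphi_+^K(R)}{\varphi_+^L(R)}\cdot
\frac{\varphi_-^L(R)}{\varphi_-^K(R)}\longrightarrow1.
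\]
Both factors have lower limit at least $1$. Hence
$\varphi_+^K(R)\sim\varphi_+^L(R)\sim\varphi_+^L(cR)$. Iteration gives
$\varphi_+^K(R)=R^{o(1)}$, a contradiction.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{main} under the curvature condition}{The curvature condition}}
\label{sec:curv}

We show that the two cap terms account for all the $L^2$ mass of $F_K$ in
the relevant directions. The limit of this mass is a formula of
Agmon--H\"ormander type \cite{AH}, which we derive from the covariogram.

\begin{lemma}\label{lem:energy}
Under the hypothesis of Theorem~\ref{main}(iii), there is a set
$E\subset\Sph$ of positive measure on which $N_K(R,\nu)/R\to w_K(\nu)/\pi$
in measure.
\end{lemma}

\begin{proof}
At almost every $\nu$, the function $h_K$ has a second-order Taylor
expansion, and $f_K(\nu)$ is the determinant of its Hessian on $\nu^\perp$
\cite{Hu,Sc}. Choose a compact set $E$ of positive measure on which this
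holds at $\pm\nu$, on which $f_K(\pm\nu)$ lies between two positive
constants, and which is null for the singular parts of $S_K$ and $S_{-K}$.
Put $p=(d+1)/2$ and
\begin{gather*}
a(\nu)=(2\pi)^{p-1}\sqrt{f_K(\nu)}\,e^{-i\pi p/2},
\qquad
g_R(\nu,t)=(Rt)^pF_K(iRt\nu),\\
M_\nu(y)=a(\nu)e^{iyh_K(\nu)}+\overline{a(-\nu)}\,e^{-iyh_K(-\nu)}.
\end{gather*}
We claim that for every compact interval $I\subset(0,\infty)$,
\begin{equation}\label{eq:strong}
g_R(\nu,t)-M_\nu(Rt)\longrightarrow0\quad\text{in }L^2(E\times I).
\end{equation}

For $\nu\in\pm E$, Legendre duality shows that $K$ has an osculating
paraboloid at $K(\nu)$. Therefore
\[
\sigma_{K,\nu}(\tau)\sim
\frac{(2\pi)^{p-1}\sqrt{f_K(\nu)}}{\Gamma(p)}\,\tau^{p-1}
\qquad(\tau\to0^+).
\]
The functions $R^{p-1}\sigma_{K,\nu}(\tau/R)$ converge to this power and
are bounded by a multiple of it. Taking Fourier transforms and using
\eqref{eq:line}, we get, for $\nu\in E$,
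\begin{equation}\label{eq:weak}
e^{-iRth_K(\nu)}g_R(\nu,t)\to a(\nu),
\qquad
e^{iRth_K(-\nu)}g_R(\nu,t)\to\overline{a(-\nu)}
\end{equation}
as distributions in $t>0$.

The covariogram $\gamma(x)=|K\cap(K+x)|_d$ is Lipschitz and has Fourier
transform $|F_K(i\xi)|^2$. Matheron's formula \cite[p.~86]{Ma} and Cauchy's
projection formula give
\[
R\bigl(\gamma(0)-\gamma(x/R)\bigr)\longrightarrow
\frac12\int_{\Sph}|x\cdot\nu|\,dS_K(\nu),
\]
pointwise and hence as tempered distributions. Away from the origin, the
Fourier transform of $\frac12|x\cdot\nu|$ is the measure
$-(2\pi)^{d-1}t^{-2}dt$ on the line $\{t\nu\}$. In polar coordinates we
obtain the vague convergence
\[
|g_R(\nu,t)|^2\,d\nu\,dt\longrightarrow
(2\pi)^{d-1}\,d(S_K+S_{-K})(\nu)\,dt
\quad\text{on }\Sph\times(0,\infty).
\]
Since $E\times I$ is compact,
\[
\limsup\|g_R\|^2_{L^2(E\times I)}\le
J:=|I|\int_E\bigl(|a(\nu)|^2+|a(-\nu)|^2\bigr)\,d\nu.
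\]
In particular, the limits \eqref{eq:weak} hold weakly in $L^2(E\times I)$.
Hence the scalar product of $g_R$ and $M_\nu(Rt)$ tends to $J$. The squared
norm of $M_\nu(Rt)$ also tends to $J$, and \eqref{eq:strong} follows.

To pass to complex arguments, let
$k(z)=\frac1{2\pi}\int\chi(\tau)e^{i\tau z}d\tau$, where
$\chi\in C_c^\infty(\R)$ equals $1$ on an interval containing all values
$x\cdot\nu$, $x\in K$. Both $\phi(y)=F_K(iy\nu)$ and $\phi=M_\nu$ satisfy
\[
\phi(y+z)=\int_\R\phi(y')\,k(y+z-y')\,dy'.
\]
For $|z|\le\rho$ the kernel decays faster than any power of $|y-y'|$. Take
$y=Rt$. The range $|y'-y|>\sqrt R$ is negligible, and on the remaining
range $y^p\sim(y')^p$. So \eqref{eq:strong}, on a slightly larger interval,
and Young's inequality give
\[
\sup_{|z|\le\rho}\bigl|(Rt)^pF_K(i(Rt+z)\nu)-M_\nu(Rt+z)\bigr|
\longrightarrow0\quad\text{in }L^2(E\times I).
\]
The zeros of $M_\nu$ form a progression with step $2\pi/w_K(\nu)$ at
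bounded distance from $\R$. By Rouch\'e's theorem, outside a set of
directions whose measure tends to zero, all but $o(R)$ of those with real
part in $RI$ are close to zeros of $F_K(iy\nu)$. We count the conjugate
zeros of $F_K(z\nu)$ as well and let $I$ exhaust $(0,1]$. This gives the
lower bound for $N_K$, and \eqref{eq:jensen} gives the upper bound.
\end{proof}

The proof of the next lemma passes from a set of lines to all of $\C^d$ in
the manner of Sibony and Wong \cite{SW}. Its last step follows the
plurisubharmonic proof of the theorem of supports \cite[Chapter~XVI]{Ho}.

\begin{lemma}\label{lem:summand}
Let $\Z(K)=\Z(L)$. If $N_K(R,\nu)/R\to w_K(\nu)/\pi$ in measure on a set
$E\subset\Sph$ of positive measure, then $h_L-h_K$ is convex.
\end{lemma}

\begin{proof}
Let $G$ be an entire function with $G(0)=1$ whose divisor is the polar
divisor of $F_L/F_K$, and put
\[
n(\zeta)=\frac1{2\pi}\int_0^{2\pi}\log|G(e^{i\theta}\zeta)|\,d\theta.
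\]
This function is plurisubharmonic, and $n(z\zeta)$ is a nondecreasing
function of $|z|$. The quotient $F_K/G$ is entire and vanishes on all of
$\Z(K)$. Jensen's formula therefore gives
\[
0\le n(\zeta)\le C|\zeta|,
\qquad
n(R\nu)+N_K(R,\nu)\le w_K(\nu)R/\pi.
\]
Choose a sequence $s\to\infty$ along which $u_K$ and $u_L$ exist,
$n(s\zeta)/s$ converges in $L^1_{\rm loc}$ to a plurisubharmonic function
$n_\infty\ge0$, and $n(js\nu)/s\to0$ for all integers $j\ge1$ and almost
every $\nu\in E$. Then $n_\infty=0$ almost everywhere on the real cone over
$E$. Since $n_\infty(z\zeta)$ is again a nondecreasing function of $|z|$,
it vanishes on $\C\nu$ for almost every $\nu\in E$.

For $\varepsilon>0$, the set $\{n_\infty<\varepsilon\}$ is a balanced
pseudoconvex domain, so the logarithm of its Minkowski functional is
plurisubharmonic or identically $-\infty$ \cite{JP}. It equals $-\infty$ on
a subset of $\R^d$ of positive measure. Hence the domain is all of $\C^d$,
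and $n_\infty=0$. The functions $n$ and $\log|G|$ have the same means over
balls centered at $0$. By Jensen's formula, the mass of
$s^{-1}dd^c\log|G(s\,\cdot)|$ tends to zero on compact sets. Since
$GF_L/F_K$ is entire, we conclude that
\[
u_L=u_K+v\quad\text{with $v$ plurisubharmonic on $\C^d$.}
\]

By Lemma~\ref{lem:limit}, $v=h_L-h_K$ on $\R^d$ and $v=0$ on $i\R^d$. The
sub-mean value inequality gives $v(\zeta)\le C|\zeta|$. Fix $\eta\in\R^d$.
The function $u_K(\zeta+t\eta)/t-h_K(\eta)$ is at most $h_K(\re\zeta)/t$
and vanishes at $\zeta=0$. It therefore tends to zero in $L^1_{\rm loc}$ as
$t\to\infty$, and the same holds for $L$. Consequently
$\limsup_{t\to\infty}v(\zeta+t\eta)/t\le v(\eta)$ for every $\zeta$.

For $\xi\in\R^d$, the Phragm\'en--Lindel\"of theorem applied to
$z\mapsto v(i\xi+z\eta)$ on $\re z>0$ now gives $v(\eta+i\xi)\le v(\eta)$.
Thus $v(\re\zeta)=\sup_\xi v(\zeta+i\xi)$. This is a continuous
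plurisubharmonic function depending only on $\re\zeta$, so it is convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
By Lemmas~\ref{lem:energy} and~\ref{lem:summand}, $L=K+M$ for a compact
convex set $M$. Mixed area measures are nonnegative, so $S_L\ge S_K$, and
$L$ satisfies the curvature condition too. Interchanging the bodies shows
that $h_L-h_K$ is both convex and concave. Hence it is linear.
\end{proof}

\section{Symmetric null varieties}\label{sec:sym}

For an entire function $G$, put $G^*(\zeta)=\overline{G(-\bar\zeta)}$, so
that $G^*=\overline G$ on $i\R^d$. The following proposition is modeled on
the classical proof that orthogonal polynomials have real simple zeros.
Liu, Lu, Sun, and Yang \cite{LLSY} used functions in $L^2(K)$ built from
derivatives of factors of $F_K$, for pairs of bodies with equal
covariograms. We need such a function for a single body, and we obtain it
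by a direct estimate.

\begin{proposition}\label{prop:pair}
Let $K$ be a convex body and $G$ an entire function of order at most one.
If $F_K/(GG^*)$ is entire, then $G$ has no zeros.
\end{proposition}

\begin{proof}
Write $F=F_K$. Since $G(0)\ne0$, we may multiply $G$ by an exponential and
assume $\nabla G(0)=0$. Fix $\theta\in\Sph$ and put
\[
\psi=\partial_\theta G/G,\qquad\Phi=F\psi\psi^*.
\]
Then $\Phi$ is entire and $\Phi(0)=0$. We show that $\Phi$ is the Laplace
transform of a function in $L^2(K)$.

Fix $\zeta\in\C^d$ and set
\[
f(z)=e^{-h_K(\re\zeta)}F(\zeta+z\theta),\qquad
m=m(\zeta)=\max_{|z|\le2}|f(z)|=|f(z_0)|,\qquad r=2+|\zeta|,
\]
where $|z_0|\le2$. We may assume $m>0$, as this holds on a dense set of
points $\zeta$. Put $\Lambda=1+|\log m|$. Since $|f(z)|\le Ce^{C|z|}$,
Jensen's formula at $z_0$ shows that $f$ has at most $C(t+\Lambda)$ zeros
in $|z|\le t$, for $t\ge1$.

Let $g(z)=G(\zeta+z\theta)$. Both $G$ and $F/G$ have order at most one, so
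$\log|g(z)/g(z_0)|\le C(r^{9/8}+\Lambda)$ for $|z-z_0|\le20r$. Landau's
lemma \cite[\S3.9]{Ti} says that a bound $\log|g/g(z_0)|\le B$, $B\ge1$, on
$|z-z_0|\le\rho$ implies
\[
\frac{g'(z)}{g(z)}=\sum_{|z_k-z_0|\le\rho/2}\frac1{z-z_k}+O(B/\rho)
\qquad\text{for }|z-z_0|\le\rho/4,
\]
where the $z_k$ are the zeros of $g$. These are among the zeros of $f$.
Choose a circle $|z|=t\in[1,2]$ at distance at least $c/\Lambda$ from all
zeros of $f$. On this circle, the zeros with $|z_k|\le3$ contribute
$O(\Lambda^2)$ to the sum, and the others contribute $O(\Lambda+\log r)$.
Thus $|\psi(\zeta+z\theta)|\le C(\Lambda^2+r^{1/8})$ there. The same holds
for $\psi^*=-\partial_\theta G^*/G^*$. By the maximum principle,
\begin{equation}\label{eq:Phi}
|\Phi(\zeta)|\le Ce^{h_K(\re\zeta)}\,m\,(\Lambda^2+r^{1/8})^2.
\end{equation}
Since $m\Lambda^4$ is bounded, the Paley--Wiener--Schwartz theorem
\cite[Theorem~7.3.1]{Ho} shows that $\Phi$ is the Laplace transform of a
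distribution $\phi$ supported in $K$.

The functions $e^{\tau\theta\cdot x}1_K(x)$, $|\tau|\le3$, are bounded in
the Sobolev space $H^{1/4}$. The sub-mean value inequality in $z$ therefore
gives
\[
\int_{\R^d}m(i\xi)^2(2+|\xi|)^{1/2}\,d\xi<\infty.
\]
On $i\R^d$, estimate \eqref{eq:Phi} gives $|\Phi|\le Cmr^{1/4}$ where
$m\ge r^{-2d}$, and $|\Phi|\le Cr^{1/4-d}$ elsewhere. Hence
$\phi\in L^2(K)$. Plancherel's theorem yields
\[
\frac1{(2\pi)^d}\int_{\R^d}|F(i\xi)|^2|\psi(i\xi)|^2\,d\xi
=\frac1{(2\pi)^d}\int_{\R^d}\Phi(i\xi)\overline{F(i\xi)}\,d\xi
=\int_K\phi=\Phi(0)=0.
\]
So $\partial_\theta G\equiv0$ for every $\theta$, and the normalized
function $G$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iv) and Corollary~\ref{symtest}]
Let $C$ be a convex body with $\Z(C)=-\Z(C)$. Every null variety is
invariant under complex conjugation, so $\Z(C)$ is invariant under
$\zeta\mapsto-\bar\zeta$. Let $V$ be an irreducible component, and let
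$V^*$ be its image under this map. The counting function of $V$ is at most
that of $F_C$, and so grows at most linearly. By Lelong's canonical
representation \cite[Chapter~3]{LG}, $V$ is the divisor of an entire
function $G$ of order at most one. If $V\ne V^*$, or if $V=V^*$ has
multiplicity at least two, then $GG^*$ divides $F_C$. This contradicts
Proposition~\ref{prop:pair}. Thus every component of $\Z(C)$ has
multiplicity one.

Now suppose $\Z(L)=\Z(K)=-\Z(K)$. Then $F_L/F_K$ is a zero-free entire
function of order at most one, and it is positive on $\R^d$. It therefore
equals $ce^{a\cdot\zeta}$ with $c>0$ and $a\in\R^d$. Hence
$1_L=c1_{K+a}$ and $L=K+a$.

A centrally symmetric body satisfies $\Z(K)=-\Z(K)$, which proves (iv) and
one half of the corollary. For the other half, take $L=-K$.
\end{proof}

\end{document}
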